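\documentclass[a4paper,11pt]{article}

\usepackage{fullpage,amsthm,amsmath,amssymb}
\usepackage[ruled,linesnumbered]{algorithm2e}
\usepackage{hyperref}

\newtheorem{lemma}{Lemma}
\newtheorem{observation}{Observation}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}
\newtheorem{theorem}{Theorem}

\newcommand{\size}[1]{\lVert #1\rVert}
\newcommand{\up}{\mathsf{up}}

\title{\textbf{A recursive linear time algorithm for factoring\\ direct and strong products of graphs}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
The direct product of two graphs is the graph whose adjacency matrix is the Kronecker product of their adjacency matrices. The strong product is the same operation, performed with a loop at every vertex. A connected graph, non-bipartite in the case of the direct product, has a unique prime factorization under each of these operations. Polynomial time factoring algorithms have been known since the 1990s but, in contrast with the Cartesian product, their time bounds are linear only for bounded degree. We give a deterministic $O(n+m)$-time algorithm for both products. It adapts the recursive scheme of Corneil, Habib, Paul and Tedder for modular decomposition: a slice of the input is factored recursively, and its factors are then filtered by the edges that the recursion has not seen.
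\end{abstract}

\section{Introduction}

Products are among the oldest ways of building a large graph from small ones, and recovering the factors of a product is the corresponding decomposition problem. Each of the three standard products of graphs $\Gamma$ and $\Gamma'$ has vertex set $V(\Gamma)\times V(\Gamma')$. Two pairs are adjacent in the \emph{Cartesian product} if they are equal in one coordinate and adjacent in the other. They are adjacent in the \emph{direct product} $\Gamma\times\Gamma'$, also called the cardinal, categorical or Kronecker product, if they are adjacent in both coordinates. The \emph{strong product} $\Gamma\boxtimes\Gamma'$ has the edges of both kinds. The direct product is the natural product for graph homomorphisms, and the strong product underlies the Shannon capacity. We refer to the handbook~\cite{HIK11} for a general account.

Sabidussi~\cite{Sab60} and Vizing~\cite{Viz63} proved that connected graphs factor uniquely into primes under the Cartesian product. D\"orfler and Imrich~\cite{DI70} and McKenzie~\cite{McK71} did so for the strong product. McKenzie's work also covers the direct product of connected non-bipartite graphs, loops being allowed. Connectivity matters for algorithms as well: without it, testing primality under the direct product is at least as hard as graph isomorphism~\cite{CMM21}.

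We prove that the prime factorization of a connected non-bipartite graph under the direct product (Theorem~\ref{th_main}), and of a connected graph under the strong product (Corollary~\ref{cor_strong}), can be computed deterministically in time $O(n+m)$. Here $n$ and $m$ are the numbers of vertices and edges. Together with~\cite{IP07}, this gives optimal factoring algorithms for all three products.

\subsection{Previous algorithms}

Earlier algorithms mostly follow one of two paradigms. Below, $\Delta$ is the maximum degree.

\paragraph{The propagation paradigm.}
For the Cartesian product, the polynomial bound of Feigenbaum, Hershberger and Sch\"affer~\cite{FHS85} was gradually lowered to $O(m\log n)$ by Aurenhammer, Hagauer and Imrich~\cite{AHI92}, and then to $O(m)$ by Imrich and Peterin~\cite{IP07}. The last two algorithms start from tentative factors at one vertex, propagate coordinates along a breadth-first search, and merge factors when a consistency check fails. They exploit the fact that an edge of a Cartesian product changes a single coordinate, which fails for the two other products.

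\paragraph{The skeleton paradigm.}
The first polynomial time algorithms for the strong and the direct product are due to Feigenbaum and Sch\"affer~\cite{FS92} and to Imrich~\cite{Imr98}, respectively. They compare intersections of neighbourhoods to identify pairs of vertices that differ in a single coordinate. These pairs form an auxiliary graph, the \emph{Cartesian skeleton}, which is then factored under the Cartesian product. Hammack and Imrich~\cite{HI09} simplified and accelerated this construction (see also~\cite{HIK11}). Their bounds, the best general ones that we know of, are $O(\min\{mn^2,m\Delta^3\})$ for the direct product and $O(ma\Delta)$ for the strong product, where $a$ is the arboricity. Both are of order $n^4$ on dense graphs. Hellmuth~\cite{Hel11} applies the method locally and factors strong products in time linear in $n$ and polynomial in $\Delta$.

\subsection{Slicing and filtering: a recursive paradigm}

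Our algorithm builds no skeleton. It follows the scheme by which Corneil, Habib, Paul and Tedder~\cite{CHPT} compute the modular decomposition. They first run a graph search that cuts the graph into \emph{slices}, so that every module avoiding a pivot vertex lies within a slice. They then decompose the slices recursively, and use the edges between slices to filter out the local modules that are not global. The modules containing the pivot are recovered last.

In our setting the pivot is one of the unknown prime factors. A slice is a subgraph that is restricted along this factor only, so that all the other factors survive in it. We show that one breadth-first search suffices to find a slice with at most half of the edges. The recursion on this slice returns every prime factor but the pivot, together with some \emph{spurious} factors. These are filtered out, and what is left is assembled into the pivot factor.

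There may be logarithmically many spurious factors, so we cannot scan the graph once for each of them. Two geometric series avoid this. First, the product of the remaining candidates shrinks geometrically as candidates are rejected, so a rejection may cost time proportional to its size. Second, the average degree of this product is exponential in the number of candidates, so a computation confined to one of its spanning trees is cheap while many candidates remain.

Besides the scheme of~\cite{CHPT}, we borrow the following ideas. Lemma~\ref{lem_trace} is a form of the observation behind Cartesian skeletons~\cite{FS92,Imr98,HI09}. Correcting tentative factors during a search comes from~\cite{AHI92,IP07}. The reduction to graphs without twins, and the use of greatest common divisors to undo it, are standard~\cite{FS92,Imr98,HIK11}.

\subsection{Organization of the paper}

Most of the work is done on bipartite graphs with fixed sides, which Section~\ref{sec_prelim} introduces. Section~\ref{sec_slice} computes a slice. Section~\ref{sec_local} extends the coordinates of the slice to the whole input, and Section~\ref{sec_align} computes the missing coordinate. Section~\ref{sec_full} assembles the factorization and returns to ordinary graphs.

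\section{Preliminaries}
\label{sec_prelim}

\subsection{Basic concepts}

\paragraph{Model of computation.}
Graphs are finite and given by adjacency lists. We use a RAM with unit-cost arithmetic on words of $O(\log n)$ bits. To \emph{name} a collection of objects is to number them so that two objects get the same number if and only if they are equal. By radix sorting~\cite{AHU74}, $k$ subsets of $[0,N]$, or $k$ strings over $[0,N]$, of total size $S$ can be named with numbers in $[1,k]$ in time $O(k+S+N)$.

\paragraph{Maps and tuples.}
The \emph{kernel} of a map is the partition of its domain into preimages. A tuple in a product of finite sets is stored as its lexicographic rank. Once the partial products of the sizes of these sets are known, a coordinate can be read, changed or deleted in constant time.

\paragraph{Bigraphs.}
A \emph{bigraph} $G=(R,C,E)$ consists of two disjoint non-empty \emph{sides}, the \emph{rows} $R=R(G)$ and the \emph{columns} $C=C(G)$, and of a set $E=E(G)\subseteq R\times C$ of edges. We write $V(G)=R\cup C$ and $\size{G}=|E|$. Maps between bigraphs send rows to rows and columns to columns. A \emph{homomorphism} also sends edges to edges. For a subset $X$ of a side, $N(X)$ is the set of vertices with a neighbour in $X$, and $N^r(X)$ is obtained by applying $N$ to $X$ $r$ times. A bigraph is \emph{trivial} if it consists of a single edge.

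Two vertices of one side, possibly equal, are \emph{twins} if they have the same neighbourhood. A bigraph is \emph{thin} if it has no two distinct twins. Contracting every class of twins of $G$ gives a thin bigraph $\widetilde{G}$, which is computed in linear time by naming the neighbourhoods.

\subsection{Products of bigraphs}

The \emph{product} $A\otimes B$ has rows $R(A)\times R(B)$ and columns $C(A)\times C(B)$. A row and a column are adjacent if they are adjacent in both coordinates, so we identify $E(A\otimes B)$ with $E(A)\times E(B)$. For a family of bigraphs $F_i$ we write $F_I=\bigotimes_{i\in I}F_i$. The empty product is trivial.

\begin{definition}
A \emph{factorization} of a connected bigraph $G$ is a family of maps $\pi_i:V(G)\to V(F_i)$, $i\in I$, such that $\pi_I=(\pi_i)_{i\in I}$ is an isomorphism from $G$ to $F_I$. The bigraph $G$ is \emph{prime} if it is non-trivial and has no factorization into two non-trivial factors. A factorization is \emph{prime} if all its factors are.
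\end{definition}

The edges of a factor are the images of the edges of $G$. Hence the kernel of $\pi_i$ determines $F_i$ and $\pi_i$, up to renaming the vertices of $F_i$. A factorization $(\pi'_j)$ is a \emph{grouping} of $(\pi_i)_{i\in I}$ if $I$ can be partitioned into possibly empty sets $I_j$ such that $\pi'_j$ and $\pi_{I_j}$ have the same kernel.

\begin{observation}\label{obs_product}
Let $A$ and $B$ be bigraphs.
\begin{enumerate}
\item If $X$ and $Y$ lie in corresponding sides of $A$ and $B$, then $N(X\times Y)=N(X)\times N(Y)$.
\item $A\otimes B$ is connected if and only if $A$ and $B$ are.
\item If $A\otimes B$ is connected, then two of its vertices are twins if and only if they are twins in both coordinates. So $\widetilde{A\otimes B}=\widetilde A\otimes\widetilde B$, and $A\otimes B$ is thin if and only if $A$ and $B$ are.
\end{enumerate}
\end{observation}
\begin{proof}
Item 1 is the definition. A walk of the product projects to walks of the factors. Conversely, given vertices $(a,b)$ and $(a',b')$, a walk from $a$ to $a'$ and a walk from $b$ to $b'$ have lengths of equal parity. The shorter one can be padded by going back and forth along an edge, which proves item 2. Item 3 follows from item 1, since neighbourhoods are non-empty.
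\end{proof}

\begin{lemma}\label{lem_density}
A non-trivial thin connected bigraph $F=(R,C,E)$ satisfies $|R|,|C|\geq2$, $\size F\geq 3$ and $|R|,|C|\leq\frac34\size F$. Consequently, a product $F_I$ of such bigraphs satisfies
\[|V(F_I)|\leq 2\,(3/4)^{|I|}\,\size{F_I}\qquad\text{and}\qquad |I|^2\,|V(F_I)|+\sum_{i\in I}\size{F_i}=O(\size{F_I}).\]
\end{lemma}
\begin{proof}
If one side is a single vertex, then all vertices of the other side are twins and $F$ is trivial. So $|R|,|C|\geq2$, and connectivity gives $|E|\geq|R|+|C|-1\geq3$. This settles the case $|R|=2$. As $F$ is thin, at most $|C|$ rows have degree one, whence $|E|\geq2|R|-|C|$. Adding the two bounds gives $2|E|\geq3|R|-1$, which is at least $\frac83|R|$ when $|R|\geq3$. Columns are symmetric. The last statement follows because the numbers of rows, columns and edges are multiplicative.
\end{proof}

\subsection{Tables and essential indices}

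A \emph{table} is a function $T$ on a product $D=\prod_{i\in I}D_i$ of non-empty finite sets. An index $i$ is \emph{essential} for $T$ if $T$ takes different values on two tuples that differ only at $i$. By changing one coordinate at a time, we see that $T$ is a function of its essential coordinates. In particular, a non-constant table has an essential index.

\begin{lemma}\label{lem_table}
The essential indices of a table $T:D\to[0,N]$ can be computed in time $O(|D|+|I|+N)$.
\end{lemma}
\begin{proof}
Ignore the indices with $|D_i|=1$, and let $j$ be the last remaining index. For each choice $x$ of the other coordinates, consider the string $(T(x,d))_{d\in D_j}$. The index $j$ is essential if and only if one of these strings is not constant. Name the strings and let $T'(x)$ be the name of the string of $x$. An index other than $j$ is essential for $T$ if and only if it is essential for $T'$, so we continue with $T'$. It has at most $|D|/2$ entries, whose values are at most $|D|/2$. The costs therefore decrease geometrically.
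\end{proof}

\section{Preprocessing step: computing a slice}
\label{sec_slice}

In this section $G$ is a thin connected bigraph. We construct a non-constant function on $V(G)$ that depends on one prime coordinate only, without knowing any factorization of $G$.

\subsection{Boxes and pure functions}

\begin{definition}
A non-empty subset $X$ of a side of $G$ is a \emph{box} if, for every factorization $G=A\otimes B$, it has the form $X_A\times X_B$. A function defined on a subset of $V(G)$ is \emph{pure} if, for every factorization $G=A\otimes B$, it is a function of the $A$-coordinate alone or of the $B$-coordinate alone.
\end{definition}

By Observation~\ref{obs_product}, the neighbourhood of a vertex is a box.

\begin{lemma}\label{lem_trace}
Let $y_0$ be a row and let $X\subseteq N(y_0)$ be a box with $|X|\geq2$. Among the rows $y$ with $X\not\subseteq N(y)$, let $y_1$ maximize $|X\cap N(y)|$. Then $X\cap N(y_1)$ and $X\setminus N(y_1)$ are boxes, and their indicator functions on $X$ are pure.
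\end{lemma}
\begin{proof}
As $G$ is thin, some row distinguishes two columns of $X$. So $y_1$ exists and both sets are non-empty. Let $G=A\otimes B$, $y_0=(a_0,b_0)$ and $y_1=(a_1,b_1)$. Then $X\cap N(y_1)=X'_A\times X'_B$, where $X'_A=X_A\cap N(a_1)$ and $X'_B=X_B\cap N(b_1)$. The row $(a_1,b_0)$ has neighbourhood $X'_A\times X_B$ in $X$. If $X'_A\neq X_A$ and $X'_B\neq X_B$, this contradicts the choice of $y_1$. So, up to symmetry, $X'_B=X_B$, and the two sets are $X'_A\times X_B$ and $(X_A\setminus X'_A)\times X_B$.
\end{proof}

Algorithm~\ref{alg_split} spreads this local cut over the whole bigraph.

\begin{algorithm}[ht]
\small
\KwIn{A thin connected bigraph $G$, and $X$, $y_1$ as in Lemma~\ref{lem_trace}.}
\KwOut{A pure function $\varphi:V(G)\to\{0,1\}$.}
\BlankLine
set $\varphi$ to $0$ on $X\cap N(y_1)$ and to $1$ on $X\setminus N(y_1)$\;
\ForEach{vertex $v\notin X$, by increasing distance from $X$}{
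 let $U(v)$ be the set of neighbours of $v$ that are closer to $X$ than $v$\;
 \leIf{$v$ is a row}{$\varphi(v)\leftarrow\max\varphi(U(v))$}{$\varphi(v)\leftarrow\min\varphi(U(v))$}
}
\Return{$\varphi$}\;
\caption{\textsf{Split}\label{alg_split}}
\end{algorithm}

\begin{lemma}\label{lem_split}
Algorithm~\ref{alg_split} returns a pure function in time $O(\size G)$.
\end{lemma}
\begin{proof}
The algorithm is a breadth-first search, whence the time bound. As $X$ lies in one side, the two ends of an edge are at different distances from $X$. Whichever of them is farther, we get
\begin{equation}\label{eq_monotone}
\varphi(c)\leq\varphi(y)\qquad\text{for every row $y$ and every column $c\in N(y)$.}
\end{equation}
Let $Z_r=N^r(X)$. This is the set of vertices whose distance from $X$ is at most $r$ and has the parity of $r$. We claim that for $r\geq0$ and $v\in Z_{r+1}$, the value $\varphi(v)$ is the maximum (if $v$ is a row) or the minimum (if $v$ is a column) of $\varphi$ on $N(v)\cap Z_r$.

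By~\eqref{eq_monotone}, it suffices to find a vertex of $N(v)\cap Z_r$ with the value $\varphi(v)$. If $v\notin X$, there is one in $U(v)\subseteq Z_r$. If $v\in X$, then $r$ is odd and $N(v)\subseteq Z_r$. When $\varphi(v)=1$, any neighbour will do by~\eqref{eq_monotone}. When $\varphi(v)=0$, the row $y_1$ is a neighbour of $v$ and $\varphi(y_1)=0$. This proves the claim.

Now let $G=A\otimes B$. By Lemma~\ref{lem_trace}, we may assume that on $Z_0=X$ the function $\varphi$ depends on the $A$-coordinate alone. Suppose that this holds on $Z_r$, and let $(a,b)\in Z_{r+1}$. The non-empty set $N((a,b))\cap Z_r$ is the product of $N(a)\cap N^r(X_A)$ and $N(b)\cap N^r(X_B)$. So the set of values of $\varphi$ on it is determined by $a$, and by the claim so is $\varphi(a,b)$. The property thus holds on every $Z_r$. For large $r$, the sets $Z_r$ and $Z_{r+1}$ are the two sides of $G$.
\end{proof}

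\subsection{Uniqueness of the coordinates}

The next theorem is the bigraph form of the refinement theorem of McKenzie~\cite{McK71}. We include a proof because pure functions make it short. The mixing maps that it uses are the decomposition functions of Chang, J\'onsson and Tarski~\cite{CJT64}.

\begin{theorem}\label{th_unique}
Let $(\pi_i:V(G)\to V(F_i))_{i\in I}$ be a prime factorization of a thin connected bigraph $G$. Every factorization of $G$ is a grouping of it. In particular, two prime factorizations of $G$ have the same kernels, up to order.
\end{theorem}
\begin{proof}
We first show that two distinct vertices with a common neighbour $y_0$ are separated by a pure function on $V(G)$. By symmetry, assume that they are columns. Start with $X=N(y_0)$ and apply Lemma~\ref{lem_trace}. As long as one of the two smaller boxes contains both columns, replace $X$ by that box and repeat. Eventually the columns are separated, and Lemma~\ref{lem_split} gives the function.

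The \emph{mixing map} of a factorization $G=A\otimes B$ is the homomorphism $f:G\otimes G\to G$ such that $f(x,y)$ has the $A$-coordinate of $x$ and the $B$-coordinate of $y$. We claim that any two mixing maps $f$ and $g$ satisfy
\begin{equation}\label{eq_commute}
f\big(g(x_1,x_2),g(x_3,x_4)\big)=g\big(f(x_1,x_3),f(x_2,x_4)\big).
\end{equation}
A pure function $\varphi$ satisfies one of the identities $\varphi(f(x,y))=\varphi(x)$ and $\varphi(f(x,y))=\varphi(y)$, and likewise for $g$. In each of the four cases, $\varphi$ takes the same value on both sides of~\eqref{eq_commute}. Both sides are homomorphisms from $G\otimes G\otimes G\otimes G$ to $G$. If they agree at a vertex, then their values at an adjacent vertex have a common neighbour and are separated by no pure function, so they agree there too. They agree when $x_1=x_2=x_3=x_4$, and~\eqref{eq_commute} follows by connectivity.

Fix $i\in I$ and let $g$ be the mixing map of $F_i\otimes F_{I\setminus\{i\}}$. If $\pi_i(x_1)=\pi_i(x_2)$ and $\pi_i(x_3)=\pi_i(x_4)$, then the left side of~\eqref{eq_commute} is $f(x_2,x_4)$, and we obtain $\pi_i(f(x_2,x_4))=\pi_i(f(x_1,x_3))$. So $f$ induces a map $f_i:F_i\otimes F_i\to F_i$. Like $f$, it is a homomorphism satisfying
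\[f_i(x,x)=x\qquad\text{and}\qquad f_i(f_i(x,y),f_i(z,w))=f_i(x,w).\]
Fix an edge of $F_i$ and let $o(x)$ be its end in the side of $x$. The maps $\lambda(x)=f_i(x,o(x))$ and $\rho(x)=f_i(o(x),x)$ are homomorphisms. The identities above give
\[\lambda(f_i(x,y))=\lambda(x),\qquad \rho(f_i(x,y))=\rho(y),\qquad f_i(\lambda(x),\rho(y))=f_i(x,y).\]
Hence $(\lambda,\rho)$ is an isomorphism from $F_i$ to the product of the bigraphs induced by the images of $\lambda$ and $\rho$, and its inverse is a restriction of $f_i$. As $F_i$ is prime, $\lambda$ or $\rho$ is injective. So either $f_i(x,y)=x$ identically, or $f_i(x,y)=y$ identically.

Let $J$ be the set of indices of the first kind. Two vertices $x$ and $y$ have the same $A$-coordinate if and only if $f(x,y)=y$, that is, if and only if $\pi_J(x)=\pi_J(y)$. Thus every map $\pi'_j$ of an arbitrary factorization has the kernel of some $\pi_{I_j}$. The sets $I_j$ cover $I$, since the maps $\pi'_j$ determine the vertex. They are disjoint, since a function of $\pi'_j$ that is also a function of another $\pi'_k$ is constant on the rows. If the factorization $(\pi'_j)$ is prime, each $I_j$ is a singleton.
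\end{proof}

\subsection{Slices}

\begin{definition}\label{def_slice}
Write $G=P\otimes G^*$, where $P$ is one of the prime factors of $G$ and $G^*$ is the product of the others. A \emph{slice} of $G$ with \emph{pivot factor} $P$ is a connected induced subgraph $H=G[Q\cup N(Q)]$, where $Q=Q_P\times C(G^*)$ for a non-empty set $Q_P$ of columns of $P$.
\end{definition}

Such a slice equals $P'\otimes G^*$, where $P'=P[Q_P\cup N(Q_P)]$.

\begin{lemma}\label{lem_slice}
If $G$ is non-trivial, a slice $H$ with $\size H\leq\size G/2$ can be computed in time $O(\size G)$.
\end{lemma}
\begin{proof}
Some row $y_0$ has degree at least two. Take $X=N(y_0)$, find $y_1$ by counting, and run Algorithm~\ref{alg_split}. By purity, for each prime coordinate, $\varphi$ either depends on it alone or does not depend on it. As $\varphi$ is not constant on the columns, the first case occurs for some prime factor $P$.

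Among the two classes of columns defined by $\varphi$, let $Q^0$ have the smaller sum of degrees. Then $Q^0=Q^0_P\times C(G^*)$ for some set $Q^0_P$. So $G[Q^0\cup N(Q^0)]$ is the product of $P[Q^0_P\cup N(Q^0_P)]$ and $G^*$. It has at most $\size G/2$ edges and no isolated vertex. By Observation~\ref{obs_product}, each of its components is the product of a component of the first factor with $G^*$, and is thus a slice. We return any of them.
\end{proof}

\section{From local to global factors}
\label{sec_local}

From now until Section~\ref{sub_assembly}, $G$ is a non-trivial thin connected bigraph with $m$ edges, and $H$ is a slice with at most $m/2$ edges. We keep the notation of Definition~\ref{def_slice} and let $\pi_0$ be the $P$-coordinate. The algorithm knows $G$ and $H$, but neither $P$ nor $\pi_0$.

We assume that a prime factorization $\widetilde H=F_1\otimes\dots\otimes F_s$ is given, possibly with $s=0$. Composing it with the contraction of twins gives maps $p_i:V(H)\to V(F_i)$.

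\subsection{Global and spurious indices}

\begin{lemma}\label{lem_local}
There are a set $I^*\subseteq[1,s]$ and maps $\pi_i:V(G)\to V(F_i)$, $i\in I^*$, that form with $\pi_0$ a prime factorization of $G$ and satisfy the following. On $V(H)$, we have $p_i=\pi_i$ for $i\in I^*$, and $p_j$ is a function of $\pi_0$ for $j\notin I^*$.
\end{lemma}
\begin{proof}
We have $H=P'\otimes G^*$ and $G^*$ is thin, so $\widetilde H=\widetilde{P'}\otimes G^*$. The prime factors of $\widetilde{P'}$ and those of $G^*$ therefore form a prime factorization of $\widetilde H$. By Theorem~\ref{th_unique}, it is the given one up to order and renaming. Let $I^*$ index the factors that come from $G^*$.
\end{proof}

The indices of $I^*$ are \emph{global} and the others are \emph{spurious}. We identify $G^*$ with $F_{I^*}$. The algorithm maintains a set $I$ of \emph{candidates}, with $I^*\subseteq I\subseteq[1,s]$, and the bigraph $B=F_I$. Initially $I=[1,s]$, and $B$ equals $B_0=F_{[1,s]}$.

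\begin{definition}
A map $p=(p_i)_{i\in I}$ from a subset of $V(G)$ to $V(B)$ is \emph{faithful} if $p_i=\pi_i$ for every global $i$, and $p_j$ is a function of $\pi_0$ for every spurious $j\in I$. A map $p:V(G)\to V(B)$ is a \emph{fibration} if $p(N(v))=N(p(v))$ for every vertex $v$.
\end{definition}

To \emph{discard} an index is to remove it from $I$ and to forget the corresponding coordinate of $p$. We only discard spurious indices, and this preserves both properties.

We store $p(v)$ as a vertex of $B_0$ whose discarded coordinates are ignored. Two arrays give the projection from $V(B_0)$ to $V(B)$ and a preimage of every vertex of $B$. So $p(v)$ can be read or written in constant time, and a discard does not touch the vertices of $G$. At each discard we rebuild the arrays in time $O(s|V(B_0)|)$. We also rebuild $B$, one factor after the other, in time $O(\size B)$.

\begin{observation}\label{obs_discard}
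If each discard is charged $O(\size B+s|V(B_0)|)$, where $B$ is taken just before the discard, then the total charge is $O(m)$.
\end{observation}
\begin{proof}
We have $\size{B_0}\leq m$. By Lemma~\ref{lem_density}, each discard divides $\size B$ by at least $3$, and $s^2|V(B_0)|=O(\size{B_0})$.
\end{proof}

\subsection{Extending and filtering the coordinates}

Let $\Lambda_r$ be the set of vertices at distance $r$ from $Q$, so that $V(H)=\Lambda_0\cup\Lambda_1$. Every edge joins two consecutive levels $\Lambda_{r-1}$ and $\Lambda_r$. For $r\geq1$ and $v\in\Lambda_r$, we let $U(v)=N(v)\cap\Lambda_{r-1}$.

Algorithm~\ref{alg_extend} looks for a vertex of $B$ whose neighbourhood is $p(U(v))$, and takes it as $p(v)$. There is at most one such vertex, since $B$ is thin. When there is none, a candidate is discarded by means of the following test.

Let $W$ be a non-empty subset of a side of $B$. Let $W_i$ be its projection on coordinate $i$, and $W_{-i}$ its projection on the other coordinates. An index $i\in I$ \emph{passes} for $W$ if $W=W_i\times W_{-i}$ and $W_i$ is the neighbourhood of a vertex of $F_i$. Otherwise it \emph{fails}.

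\begin{observation}\label{obs_fail}
If $W$ is not the neighbourhood of a vertex of $B$, then some index fails for $W$, and one can be found in time $O(\size B)$.
\end{observation}
\begin{proof}
If all indices pass, then any coordinate $i$ of an element of $W$ can be replaced by any element of $W_i$ without leaving $W$. So $W=\prod_iW_i$, which is a neighbourhood. To test $i$, we compute both projections, check that $|W|=|W_i|\,|W_{-i}|$, and compare $W_i$ with the adjacency lists of $F_i$. This takes time $O(|V(B)|+\size{F_i})$, and Lemma~\ref{lem_density} bounds the sum over $i$.
\end{proof}

The vertices of a level are handled in batches. A batch is large enough to pay for a comparison with all the neighbourhoods of $B$, and small enough to be abandoned at a discard.

\begin{algorithm}[ht]
\small
\KwIn{The bigraph $G$, the slice $H$ and the map $p=(p_1,\dots,p_s)$ on $V(H)$.}
\KwOut{A set $I\supseteq I^*$ and a faithful fibration $p:V(G)\to V(F_I)$.}
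\BlankLine
$I\leftarrow[1,s]$\;
\ForEach{non-empty level $\Lambda_r$ with $r\geq2$, in increasing order}{
 put every $v\in\Lambda_r$ in a queue, with a list initialized to $U(v)$\;
 \While{the queue is not empty}{
  move vertices from the queue to a new batch, pruning the list of each so that it keeps one vertex per value of $p$, until the pruned lists have total length at least $\size B$ or the queue is empty\;
  \eIf{for every $v$ in the batch, $p(U(v))=N(b_v)$ for some $b_v\in V(B)$}{
   $p(v)\leftarrow b_v$ for every $v$ in the batch\;
  }{
   choose a vertex $v$ of the batch that has no such $b_v$\;
   discard an index that fails for $p(U(v))$\nllabel{line_fail}\;
   return the batch to the queue, with its pruned lists\;
  }
 }
 \If{$p(\Lambda_r)$ is not a whole side of $B$\nllabel{line_test}}{
  discard an essential index of the indicator table of $p(\Lambda_r)$ on that side\nllabel{line_side}\;
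 }
}
\Return{$I$ and $p$}\;
\caption{\textsf{Extend and filter}\label{alg_extend}}
\end{algorithm}

\begin{lemma}\label{lem_extend}
Algorithm~\ref{alg_extend} discards only spurious indices and returns a faithful fibration.
\end{lemma}
\begin{proof}
Pruning does not change the image of a list under $p$, either at once or after later discards. Every batch labels a vertex or causes a discard, so the algorithm terminates.

Let $\Lambda^P_r$ be the set of vertices of $P$ at distance $r$ from $Q_P$. By Observation~\ref{obs_product}, $N^r(Q)$ is the product of $N^r(Q_P)$ with a whole side of $G^*$. Hence $\Lambda_r$ is the product of $\Lambda^P_r$ with that side. We prove by induction that $p$ is faithful on the completed levels. For $\Lambda_0$ and $\Lambda_1$, this is Lemma~\ref{lem_local}.

Let $r\geq2$. On the completed levels, write the tuple of spurious coordinates of $p$ as $\kappa\circ\pi_0$. For $v\in\Lambda_r$ we have
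\begin{equation}\label{eq_image}
p(U(v))=\kappa\big(N_P(\pi_0(v))\cap\Lambda^P_{r-1}\big)\times\prod_{i\in I^*}N_{F_i}(\pi_i(v)).
\end{equation}
Every global index passes for this set, so line~\ref{line_fail} discards a spurious index.

The equality $N(p(v))=p(U(v))$ holds when $p(v)$ is assigned, and it survives discards. Compare it with~\eqref{eq_image}, one coordinate at a time. As the factors are thin, we get $p_i(v)=\pi_i(v)$ for global $i$, and $p_j(v)$ is determined by $\pi_0(v)$ for spurious $j$. So $p$ is faithful on $\Lambda_r$. Since the level of a vertex is determined by $\pi_0$, it is faithful on the union of the levels up to $r$. It also follows that $p(\Lambda_r)$ is the product of a set of spurious tuples with a whole side of $G^*$. No global index is essential for its indicator table, so line~\ref{line_side} discards a spurious index.

On $H$, the initial map $p$ is the contraction of twins followed by an isomorphism. Hence $N(p(v))=p(N(v))$ for $v\in\Lambda_0$, and $N(p(v))=p(U(v))$ for $v\in\Lambda_1$. The latter equality thus holds for every $v\notin\Lambda_0$. Every edge joins some $v$ to a vertex of $U(v)$, so $p$ is a homomorphism, that is, $p(N(v))\subseteq N(p(v))$ for all $v$. The same equalities give the reverse inclusion.
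\end{proof}

\begin{lemma}\label{lem_extend_time}
Algorithm~\ref{alg_extend} runs in time $O(m)$.
\end{lemma}
\begin{proof}
With an array of marks on $V(B)$, pruning a list takes time linear in its length. So the first prunings of all lists take time $O(m)$. A pruned list has length at most $\size B$, and hence a batch has total length at most $2\size B$. We name its sets $p(U(v))$ together with the neighbourhoods of $B$. In time $O(\size B)$, this finds all the $b_v$ or a vertex that has none. The costs are paid as follows.
\begin{itemize}
\item An unsuccessful batch is charged to the discard that it causes. So are the search for a failing index and the next pruning of the lists of the batch. These cost $O(\size B)$ in all.
\item A successful batch of total length at least $\size B$ is charged to the edges between its vertices and the previous level. Each vertex belongs to only one successful batch.
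\item There remain the last batch of a level and lines~\ref{line_test} and~\ref{line_side}. By Lemma~\ref{lem_table}, they cost $O(|\Lambda_r|+\size B)$. If line~\ref{line_side} is executed, we charge the term $\size B$ to that discard. Otherwise every vertex of one side of $B$ is $p(v)$ for some $v\in\Lambda_r$. As $|U(v)|\geq|N(p(v))|$, at least $\size B$ edges join $\Lambda_r$ to $\Lambda_{r-1}$, and we charge them.
\end{itemize}
Each edge is charged $O(1)$, and Observation~\ref{obs_discard} accounts for the discards.
\end{proof}

\section{Computing the missing coordinate}
\label{sec_align}

Every vertex now carries its global coordinates, possibly among spurious ones. We still have to tell which vertices share their $P$-coordinate.

\subsection{Layers and blocks}

Let $p:V(G)\to V(B)$ be a faithful fibration. The \emph{layer} of a vertex $b$ of $B$ is $L_b=p^{-1}(b)$. The \emph{block} of an edge $bc$ of $B$ is the set of edges of $G$ between $L_b$ and $L_c$. The blocks partition $E(G)$.

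Write a vertex of $B=F_{I\setminus I^*}\otimes G^*$ as $b=(b',b^*)$. Faithfulness means that there is a map $\kappa$ with $p(x,b^*)=(\kappa(x),b^*)$ for every vertex $(x,b^*)$ of $G=P\otimes G^*$. Let $P_{b'}=\kappa^{-1}(b')$. Then, for adjacent vertices $b$ and $c$ of $B$ and for $x\in P_{b'}$,
\begin{equation}\label{eq_block}
L_b=P_{b'}\times\{b^*\}\qquad\text{and}\qquad N((x,b^*))\cap L_c=\big(N_P(x)\cap P_{c'}\big)\times\{c^*\}.
\end{equation}
In words, $\pi_0$ identifies the block of $bc$ with a subgraph of $P$ that depends only on the spurious coordinates of $b$ and $c$.

We say that $p$ is \emph{balanced} if every block has exactly $m/\size B$ edges. Discards preserve this property.

\begin{lemma}\label{lem_balance}
In time $O(m)$, a faithful fibration can be made balanced by discarding spurious indices, and its blocks can be listed.
\end{lemma}
\begin{proof}
To list the blocks, radix sort the pairs $(p(y),p(c))$, $yc\in E(G)$, together with the edges of $B$. The sizes of the blocks form a table on $E(B)=\prod_{i\in I}E(F_i)$. By~\eqref{eq_block}, its essential indices are spurious. We compute them by Lemma~\ref{lem_table} and discard them all. The size of a new block is the sum of the table over all values of the discarded coordinates. This sum does not depend on the remaining coordinates. The new blocks are listed as before.
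\end{proof}

\subsection{Aligning the layers}

If all candidates are global, then every block is a copy of the thin bigraph $P$. Two layers adjacent to a common layer can then be matched by comparing neighbourhoods in it. We attempt this along a spanning tree of $B$ that is defined coordinate by coordinate.

In each $F_i$, fix an edge $e_i$ and a spanning tree containing it. Let $\up_i$ exchange the ends of $e_i$, and send every other vertex to the next vertex on its tree path to $e_i$. Let $\up=(\up_i)_{i\in I}$ act on $V(B)$. The two ends of the edge $(e_i)_{i\in I}$ of $B$ are the \emph{roots}. Every $b$ is adjacent to $\up(b)$. The map $\up^2$ fixes the roots, and its iterates lead every vertex to the root of its side.

\begin{definition}
Let $b\in V(B)$, $c=\up(b)$ and $d=\up(c)$. The vertex $b$ is \emph{good} if the map $v\mapsto N(v)\cap L_c$ is injective on $L_b$, is injective on $L_d$, and has the same image on both. In that case, for $v\in L_b$, we let $\tau(v)$ be the vertex of $L_d$ with $N(\tau(v))\cap L_c=N(v)\cap L_c$.
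\end{definition}

\begin{algorithm}[ht]
\small
\KwIn{A balanced faithful fibration $p:V(G)\to V(B)$ and its blocks.}
\KwOut{A set $I\supseteq I^*$, the corresponding fibration $p$, and a map $\alpha$ on $V(G)$.}
\BlankLine
\While{some vertex of $B$ is not good}{
 \eIf{some root $b$ is not good}{
  choose distinct $v,w\in L_b$ with the same neighbours in $L_{\up(b)}$\;
  let $T$ be the table on $N(b)$ that tells, for each $c$, whether $N(v)\cap L_c=N(w)\cap L_c$\nllabel{line_twin}\;
 }{
  choose a side of $B$ containing a vertex that is not good\;
  let $T$ be the table on this side that tells which vertices are good\nllabel{line_good}\;
 }
 discard an essential index of $T$ and merge the blocks accordingly\;
}
set $\alpha(v)=v$ if $p(v)$ is a root, and $\alpha(v)=\alpha(\tau(v))$ otherwise\;
\Return{$I$, $p$ and $\alpha$}\;
\caption{\textsf{Align}\label{alg_align}}
\end{algorithm}

\begin{lemma}\label{lem_align}
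Algorithm~\ref{alg_align} discards only spurious indices. The map $\alpha$ that it returns is a function of $\pi_0$, and it maps every layer bijectively onto the layer of the root of the same side.
\end{lemma}
\begin{proof}
A root $b$ satisfies $\up^2(b)=b$. So if it is not good, the vertices $v$ and $w$ exist. The set $N(b)$ is a product of neighbourhoods, so line~\ref{line_twin} does define a table. This table is true at $\up(b)$. As $G$ is thin, $v$ and $w$ have different neighbours in some layer $L_c$, and $c\in N(b)$ because $p$ is a homomorphism. So $T$ is not constant. By~\eqref{eq_block}, $T(c)$ depends only on $c'$. Hence $T$ has essential indices, and all of them are spurious.

The map $\up$ acts coordinatewise, so $b'$ determines the spurious coordinates of $\up(b)$ and $\up^2(b)$. By~\eqref{eq_block}, whether $b$ is good then depends only on $b'$. The table of line~\ref{line_good} is true at the root and false somewhere. So it also has essential indices, and all of them are spurious.

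When the loop ends, $\tau$ maps every $L_b$ bijectively onto $L_{\up^2(b)}$, and it is the identity on the layers of the roots. Thus $\alpha=\tau^k$ for all large $k$, and $\alpha$ is bijective on layers.

Let $v\in L_b$ and $x=\pi_0(v)$, and let $c=\up(b)$ and $d=\up(c)$. By~\eqref{eq_block}, $\pi_0(\tau(v))$ is the unique vertex of $P_{d'}$ that has the same neighbours as $x$ in $P_{c'}$. Since $b'=\kappa(x)$ determines $c'$ and $d'$, this vertex depends only on $x$. By iteration, $\pi_0(\alpha(v))$ depends only on $x$. The global coordinates of $\alpha(v)$ are those of the root of its side. So $\alpha(v)$ itself depends only on $x$.
\end{proof}

\begin{lemma}\label{lem_align_time}
Algorithm~\ref{alg_align} runs in time $O(m)$.
\end{lemma}
\begin{proof}
Consider one evaluation of the loop condition, together with the loop body if it is executed. Let $\mu=m/\size B$ be the current size of the blocks. As $p$ is a fibration, every vertex of $L_b$ is incident to an edge in the block of $b\,\up(b)$. So $|L_b|\leq\mu$ and $|V(G)|\leq\mu|V(B)|$.

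We first list the layers and number the vertices within each of them. To test a vertex $b$ and to compute $\tau$ on $L_b$, we read two blocks and name the resulting subsets of $L_{\up(b)}$. This takes time $O(\mu)$, and it yields $v$ and $w$ when they are needed. The layers on which $v$ and $w$ differ are found in time $O(|V(G)|)$.

Computing $\up$, writing down $T$ and finding an essential index take time $O(\size B)$, by Lemmas~\ref{lem_density} and~\ref{lem_table}. Blocks are stored as linked lists, so merging them also takes time $O(\size B)$.

The terms $O(\size B)$ and the discards add up to $O(m)$ by Observation~\ref{obs_discard}. The other costs of the iteration are $O(\mu|V(B)|)$, which is $O((3/4)^{|I|}m)$ by Lemma~\ref{lem_density}. Distinct iterations have distinct values of $|I|$, so these costs add up to $O(m)$ as well. Finally, $\alpha$ is computed in time $O(|V(G)|)$ by storing each value when it is first found.
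\end{proof}

\section{Assembly step and full algorithm}
\label{sec_full}

\subsection{Assembly step: recovering the pivot factor}
\label{sub_assembly}

By Lemma~\ref{lem_align}, the map $v\mapsto(\alpha(v),p(v))$ identifies each side of $G$ with the product of the layer of a root and a side of $B$. All blocks can now be compared on a common vertex set. For $e\in E(B)$, let
\[S(e)=\{(\alpha(y),\alpha(c))\mid yc\text{ belongs to the block of }e\}.\]

\begin{lemma}\label{lem_assemble}
The global indices are exactly the indices of $I$ that are not essential for the table $S$. A prime factorization of $G$ can be computed from $p$ and $\alpha$ in time $O(m)$.
\end{lemma}
\begin{proof}
Let $J$ be the set of indices of $I$ that are not essential for $S$. As $\alpha$ is a function of $\pi_0$, \eqref{eq_block} shows that $S(e)$ depends only on the spurious coordinates of $e$. So $I^*\subseteq J$.

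A row $y$ and a column $c$ are adjacent if and only if $e=(p(y),p(c))$ is an edge of $B$ and $(\alpha(y),\alpha(c))\in S(e)$. Since $S$ does not depend on the coordinates in $J$, this is the conjunction of two conditions. The first is that $p_j(y)p_j(c)\in E(F_j)$ for all $j\in J$. The second involves only the values of $\beta=(\alpha,p_{I\setminus J})$ at $y$ and $c$, and it defines a bigraph $A$ on the image of $\beta$. So $\beta$ and the maps $p_j$, $j\in J$, form a factorization $G=A\otimes F_J$.

The factor $A$ is non-trivial, because $\size{F_J}\leq\size H<m$. We thus have $|J|+1$ non-trivial factors. By Lemma~\ref{lem_local} and Theorem~\ref{th_unique}, no factorization of $G$ has more than $|I^*|+1$ of them. Hence $J=I^*$ and the factorization is prime.

Naming the sets $S(e)$ and applying Lemma~\ref{lem_table} gives $J$ in time $O(m)$. The map $\beta$ is evaluated through an array that projects $V(B)$ on the coordinates in $I\setminus J$. The edges of $A$ are the images of the edges of $G$, and radix sorting removes the repetitions. Writing down the $|J|+1$ coordinates of every vertex takes time $O(m)$, by Lemma~\ref{lem_density} applied to this factorization of $G$.
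\end{proof}

\subsection{The full algorithm for thin bigraphs}

\begin{algorithm}[ht]
\small
\KwIn{A thin connected bigraph $G$.}
\KwOut{The prime factorization of $G$.}
\BlankLine
\lIf{$G$ is trivial}{\Return{the empty factorization}}
compute a slice $H$ with $\size H\leq\size G/2$ (Lemma~\ref{lem_slice})\;
compute $\widetilde H$ and, recursively, its prime factorization\;
extend its coordinates to a faithful fibration $p$ (Algorithm~\ref{alg_extend})\;
make $p$ balanced (Lemma~\ref{lem_balance}) and compute $\alpha$ (Algorithm~\ref{alg_align})\;
\Return{the factorization given by Lemma~\ref{lem_assemble}}\;
\caption{\textsf{Factor}\label{alg_factor}}
\end{algorithm}

\begin{theorem}\label{th_bigraph}
Algorithm~\ref{alg_factor} computes the prime factorization of a thin connected bigraph with $m$ edges in time $O(m)$.
\end{theorem}
\begin{proof}
The bigraph $\widetilde H$ is thin and connected, and it has at most $m/2$ edges. Correctness follows by induction from Lemmas~\ref{lem_extend}, \ref{lem_balance}, \ref{lem_align} and~\ref{lem_assemble}. By Lemmas~\ref{lem_slice}, \ref{lem_extend_time}, \ref{lem_balance}, \ref{lem_align_time} and~\ref{lem_assemble}, the time spent outside the single recursive call is $O(m)$. The total is $O(m+m/2+m/4+\cdots)=O(m)$.
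\end{proof}

\subsection{From bigraphs to graphs}

We now consider undirected graphs, with loops allowed, under the direct product. Let $K^\circ_d$ be the complete graph on $d$ vertices with all loops. The unit of the product is $K^\circ_1$, and it plays the role of the trivial bigraph. Factorizations, primes, groupings, twins and thinness are defined as before.

The bigraph $D(\Gamma)$ of a graph $\Gamma$ has one row and one column for each vertex. Row $u$ is adjacent to column $v$ when $uv\in E(\Gamma)$. We have $D(\Gamma\times\Gamma')=D(\Gamma)\otimes D(\Gamma')$, and $D(\Gamma)$ is thin if and only if $\Gamma$ is. Moreover, $D(\Gamma)$ is connected if and only if $\Gamma$ is connected and has a closed walk of odd length, that is, is connected and non-bipartite.

\begin{lemma}\label{lem_thin_graph}
Let $\Gamma$ be a thin connected non-bipartite graph with $n$ vertices and $m$ edges. In time $O(m)$, one can compute a factorization of $\Gamma$ into $t$ non-trivial factors of which every factorization of $\Gamma$ is a grouping. It satisfies $t^2n=O(m)$.
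\end{lemma}
\begin{proof}
Compute the prime factorization $D(\Gamma)=F_1\otimes\dots\otimes F_s$ by Theorem~\ref{th_bigraph}. By Lemma~\ref{lem_density}, $s^2n=O(m)$. For $v\in V(\Gamma)$, let $q_i(v)$ be the $i$-th coordinate of row $v$, and $q'_i(v)$ that of column $v$.

Adjacency in $\Gamma$ is symmetric. So exchanging $q_i$ with $q'_i$, and the two sides of $F_i$, for all $i$ gives another prime factorization of $D(\Gamma)$. By Theorem~\ref{th_unique}, there is a permutation $\sigma$ such that $q'_i$ has the kernel of $q_{\sigma(i)}$. It is unique, since the kernels of $q_1,\dots,q_s$ are distinct. We find it in time $O(s^2n)$ by comparing all pairs of kernels.

For a cycle $K$ of $\sigma$, the maps $q_K$ and $q'_K$ have the same kernel. This identifies both the rows and the columns of $F_K$ with the classes of that kernel, and it turns $E(F_K)$ into a binary relation on these classes. The adjacency relation of $\Gamma$ is the product of these relations over all cycles. Each of them is symmetric, being a projection of a symmetric relation. We obtain a factorization of $\Gamma$ with one factor per cycle, which can be written down in time $O(sn+\sum_K\size{F_K})=O(m)$.

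Any factorization of $\Gamma$ gives a factorization of $D(\Gamma)$. By Theorem~\ref{th_unique}, the latter is a grouping, given by sets $I_j$. Each of its maps has the same kernel on the rows as on the columns. So $q_{I_j}$ and $q_{\sigma(I_j)}$ have the same kernel, and $I_j=\sigma(I_j)$ is a union of cycles.
\end{proof}

To restore the twins, we have to factor the table of the sizes of the twin classes. A positive table $w$ on $D=D_1\times\dots\times D_t$ \emph{splits} along a partition $\mathcal K$ of $[1,t]$ if $w(x)=\prod_{K\in\mathcal K}u_K(x_K)$ for some positive functions $u_K$, where $x_K=(x_i)_{i\in K}$. An integer table is \emph{primitive} if its values have greatest common divisor $1$.

\begin{lemma}\label{lem_weights}
Let $w:D\to[1,n]$ be a table, with $t\geq1$. In time $O(t^2|D|+t\log n)$, one can compute a partition $\mathcal K$ of $[1,t]$, an integer $d$ and primitive positive tables $w_K$ such that $w(x)=d\prod_{K\in\mathcal K}w_K(x_K)$, and such that $\mathcal K$ refines every partition along which $w$ splits.
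\end{lemma}
\begin{proof}
Fix $o\in D$. Let $x^i$ be $x$ with its $i$-th coordinate reset to $o_i$, and let $x^{ij}=(x^i)^j$. Link two distinct indices $i$ and $j$ if $w(x)\,w(x^{ij})\neq w(x^i)\,w(x^j)$ for some $x$. The links are found in time $O(t^2|D|)$. Let $\mathcal K$ be the partition into their connected components. If $w$ splits along a partition, then no link joins two of its parts, so $\mathcal K$ refines it.

The ratio $w(x)/w(x^i)$ does not change when a coordinate $j\neq i$ that is not linked to $i$ is reset. It therefore depends only on the coordinates in the component of $i$. Resetting the coordinates of $x$ one by one expresses $w(x)/w(o)$ as a product of such ratios. So $w$ splits along $\mathcal K$.

Let $w_K$ be the restriction of $w$ to the tuples that agree with $o$ outside $K$, divided by the greatest common divisor of its values. Then $w=d\prod_Kw_K$ for a rational number $d$. For every prime number, each $w_K$ has a value that this prime does not divide, and hence so has $\prod_Kw_K$. This product is thus primitive, and $d$ is an integer. Euclid's algorithm finds the greatest common divisor of $k$ numbers of $[1,n]$ in time $O(k+\log n)$, which gives the time bound.
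\end{proof}

\begin{theorem}\label{th_main}
Let $\Gamma$ be a connected non-bipartite graph with $n$ vertices and $m$ edges, loops being allowed. The prime factors of $\Gamma$ under the direct product, and an isomorphism from $\Gamma$ to their product, can be computed deterministically in time $O(n+m)$.
\end{theorem}
\begin{proof}
For a graph $X$ with positive integer vertex weights $w$, let $X[w]$ have the vertices $(x,k)$, $1\leq k\leq w(x)$, two of them being adjacent when their first components are. We have $X[w]\times X'[w']\cong(X\times X')[ww']$, where $ww'$ gives weight $w(x)w'(x')$ to $(x,x')$.

Contract the twins of $\Gamma$, so that $\Gamma\cong\widetilde\Gamma[w]$, where $w$ gives the sizes of the classes. Lemma~\ref{lem_thin_graph} yields $\widetilde\Gamma=\Gamma_1\times\dots\times\Gamma_t$. If $t=0$, set $d=n$ and $\mathcal K=\emptyset$. Otherwise, apply Lemma~\ref{lem_weights} to $w$. This takes time $O(m+\log^2n)$, since $t^2|V(\widetilde\Gamma)|=O(m)$ and $t\leq\log_2n$. With $\Gamma_K=\prod_{i\in K}\Gamma_i$, we obtain
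\[\Gamma\cong K^\circ_d\times\prod_{K\in\mathcal K}\Gamma_K[w_K].\]
We factor the integer $d\leq n$ by trial division. This writes $K^\circ_d$ as a product of graphs $K^\circ_\ell$ with $\ell$ a prime number, and these are prime graphs.

Each $\Gamma_K[w_K]$ is prime as well. Indeed, suppose that it equals $X\times Y$. By Observation~\ref{obs_product}, $\Gamma_K=\widetilde X\times\widetilde Y$, and $w_K$ is the product of the tables of class sizes of $X$ and of $Y$. By Lemma~\ref{lem_thin_graph}, $\widetilde X$ and $\widetilde Y$ correspond to two complementary subsets of $K$. If both were non-empty, $w$ would split along a partition that cuts $K$, contrary to Lemma~\ref{lem_weights}. So we may assume that $\widetilde Y$ has one vertex. Then $|V(Y)|$ divides every value of the primitive table $w_K$, and $Y$ is trivial.

Measure the size of a graph by its number of ordered pairs of adjacent vertices. Every factor can be written down in time linear in its size. These sizes are at least $2$ and their product is at most $2m$, so their sum is $O(m)$. The isomorphism maps each twin class of $\Gamma$, by any bijection, to the corresponding class of the product. Finally, a connected non-bipartite graph on $k\geq2$ vertices has size at least $2k-1\geq\frac32k$. If there are $r$ factors, then $(3/2)^rn\leq2m$, so all $rn$ coordinates can be listed in time $O(m)$.
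\end{proof}

\begin{corollary}\label{cor_strong}
The prime factorization of a connected simple graph under the strong product can be computed deterministically in time $O(n+m)$.
\end{corollary}
\begin{proof}
Let $\Gamma^\circ$ be $\Gamma$ with a loop added at every vertex. It is connected and non-bipartite. We have $(X\boxtimes Y)^\circ=X^\circ\times Y^\circ$, and every direct factor of $\Gamma^\circ$ has a loop at every vertex. So the strong factorizations of $\Gamma$ correspond exactly to the direct factorizations of $\Gamma^\circ$, and Theorem~\ref{th_main} applies.
\end{proof}

\section{Conclusion and perspectives}

Prime factorizations under the direct and the strong product can be found in linear time, without constructing a Cartesian skeleton. As in~\cite{CHPT}, the recursion is cheap because a graph search exposes a part of the input in which the sought structure is preserved, so that the remaining edges mainly serve to reject candidates. In matrix terms, Theorem~\ref{th_bigraph} finds the row and column permutations that reveal the finest Kronecker factorization of a connected $0/1$ matrix without repeated rows or columns, in time linear in its number of ones.

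Two questions seem natural. The first concerns matrices with arbitrary numerical entries. When no entry is zero, the support gives no slice, and a substitute for Lemma~\ref{lem_trace} is needed. The second concerns graphs that are only close to a product, which motivate the local approach of~\cite{Hel11}. Our filter rejects a candidate at its first inconsistency. It would be interesting to know whether it can be made to tolerate a bounded number of wrong edges within the same running time.

\end{document}
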